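\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\subseteq}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\too}{\longrightarrow}
\newcommand{\hq}[1]{\mathbin{/\mkern-5mu/\mkern-5mu/}_{\mkern-4mu{#1}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

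\title[Lefschetz and Murphy for hyperk\"ahler quotients]{A Lefschetz theorem and Murphy's law for singular hyperk\"ahler quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact group $K$ act linearly on a quaternionic vector space $V$, and let $v=\dim_\HH V-\dim K$. We prove that the zero set of the hyperk\"ahler moment map on the unit sphere is $(v-2)$-connected, and that every $(v-2)$-connected finite complex is a homotopy retract of such a zero set. We also show that links of hyperk\"ahler quotients approximate every finite homotopy type, and that every finitely presented group is the fundamental group of an $8$-dimensional hyperk\"ahler quotient of flat space.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a hyperk\"ahler manifold on which a compact Lie group $K$ acts with hyperk\"ahler moment map $\mu$. The quotient $\mu^{-1}(0)/K$ of \cite{HKLR} is singular in general, and Dancer--Swann \cite{DS} decomposed it by orbit types into hyperk\"ahler manifolds. How can these pieces fit together? Mayrand \cite{M1} answered this for the quotient of the cotangent bundle $T^*G$ of a complex semisimple group by two copies of a maximal compact torus: the pieces form a stratification, whose poset is that of root subsystems. He later proved \cite{M2} that, whenever the action complexifies, the pieces form a stratification that is locally modelled on a quotient of a quaternionic vector space. So the question is reduced to linear actions.

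Among linear actions, the well-understood families are quiver varieties, which are irreducible and normal \cite{CB}, and toric hyperk\"ahler varieties \cite{BD}. Other groups can give reducible quotients. The first example is a pair of cones joined at the vertex \cite{SW,KS,FH}, and unions of several cones are studied in \cite{BGH}. We know of no general description of the topology that can occur.

In this paper we show that the answer is governed by one integer, the \emph{virtual dimension} $v=\dim_\HH M-\dim K$. For a linear action, the zero set of $\mu$ on the unit sphere is $(v-2)$-connected. No freeness or transversality is assumed. It follows that, in any quotient covered by \cite{M2}, the link of a stratum of real dimension $4e$ is non-empty if $e\le v-1$, is connected if $e\le v-2$, and has finite fundamental group if $e\le v-3$.

The converse also holds: every $(v-2)$-connected finite complex is a homotopy retract of such a zero set, with the same $v$. For connected groups this produces an abrupt transition. The link of a linear quotient is simply connected when $v\ge3$, while for $v=2$ its fundamental group can retract onto any finitely presented group.

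If $v$ is left free, we obtain much more precise realizations. The face poset of any flag complex is a stratification poset, links approximate any finite homotopy type to any order, and any finitely presented group is the fundamental group of a quotient of flat space by a connected group. The last statement contrasts with symplectic reduction of compact manifolds by connected groups, which preserves the fundamental group \cite{Li}. It also puts a limit on descriptions by Lie theoretic data such as that of \cite{M1}: no algorithm can tell from the group, the representation and the level whether the quotient is simply connected.

These realization theorems are in the spirit of Vakil's Murphy's law \cite{V} and of the results of Simpson \cite{Si} and Kapovich--Koll\'ar \cite{KK} on singular varieties. The difficulty in our setting is that one cannot choose the equations, since a linear moment map is determined by the representation. We get around this by using the two-cone example as a switch. When coupled to a torus, it imposes the condition ``$\ell=0$ or $\ell'=0$'' for any two integral linear forms $\ell,\ell'$. The connectivity theorem combines Hamm's local Lefschetz theorem \cite{Ha,HL} with the isotropy of the nilpotent locus, a phenomenon familiar from Lusztig's work on quivers \cite{Lu}; see also \cite{Lo}.

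\subsubsection{Organization of the paper} Conventions and quoted theorems are collected in \S\ref{prelim}, and the results are stated in \S\ref{results}. The connectivity theorem is proved in \S\ref{lefschetz} and the realization theorems in \S\ref{murphy}. A few examples are worked out in \S\ref{examples}.

\section{Preliminaries}\label{prelim}

\subsection{Hyperk\"ahler quotients}\label{quotients}

A {\bf quaternionic representation} $(K,V)$ is an isometric $\HH$-linear action of a compact Lie group $K$ on the left $\HH$-module $V=\HH^h$. Up to an overall constant, its hyperk\"ahler moment map $\mu:V\to\fk^*\otimes\im\HH$ is
\begin{equation}\label{moment}
\mu(p)(A)=\sum_{a=1}^h(A\cdot p)_a\,\bar p_a,\qquad A\in\fk.
\end{equation}
For a $K$-fixed $\xi\in\fk^*\otimes\im\HH$ we write $V\hq{\xi}K=\mu^{-1}(\xi)/K$, and we omit $\xi$ when it is zero. We put
\[
v(K,V)=h-\dim K,\quad S(K,V)=\{p\in\mu^{-1}(0):|p|=1\},\quad L(K,V)=S(K,V)/K.
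\]
Thus $V\hq{}K$ is the cone over the {\bf link} $L(K,V)$. The {\bf strata} of a hyperk\"ahler quotient are the connected components of its orbit type pieces. They are ordered by inclusion of closures.

Fix one of the complex structures. Then $G=K_\C$ acts on $V$ preserving a complex symplectic form $\omega$, and $\mu=(\mu_\R,\mu_\C)$, where $\mu_\C:V\to\g^*$ is the moment map for $\omega$. The quotient $V\hq{}K$ is homeomorphic to the affine GIT quotient of $\mu_\C^{-1}(0)$. Similarly, quotients at integral levels of $\mu_\R$ are quasi-projective varieties. We need the following theorem of Neeman and Schwarz.

\begin{theorem}[\cite{N}, {\cite[\S5]{Sc}}]\label{neeman}
There is a deformation retraction $(\varphi_t)_{t\in[0,1]}$ of $V$ onto $\mu_\R^{-1}(0)$ such that $\varphi_t(p)\in\overline{G\cdot p}$ for all $t$ and $p$.
\end{theorem}

A tri-Hamiltonian action of $K$ on a hyperk\"ahler manifold $M$ is {\bf integrable} if it extends to an action of $K_\C$ that is holomorphic for one of the complex structures. Linear actions and the actions on $T^*G$ in \cite{M1} are integrable.

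\begin{theorem}[\cite{M2}]\label{model}
Suppose that the action is integrable, and let $p\in\mu^{-1}(0)$ have stabilizer $H$. Then there is a quaternionic representation $(H,W)$ with $v(H,W)=\dim_\HH M-\dim K$, and a homeomorphism, preserving strata, from a neighbourhood of $[p]$ in $\mu^{-1}(0)/K$ to a neighbourhood of the vertex in $W\hq{}H$.
\end{theorem}

Write $W=W^H\oplus W'$ and $e=\dim_\HH W^H$. Then $W\hq{}H=\HH^e\times(W'\hq{}H)$, and the stratum through $[p]$ corresponds to $\HH^e\times\{0\}$. We call $L(H,W')$ the {\bf link of the stratum}.

\subsection{Connectivity}

A map is {\bf $k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$, at all base points. A space is $(-1)$-connected if it is non-empty. We say that $B$ is a {\bf homotopy retract} of $A$ if the identity of $B$ factors through $A$ up to homotopy.

We use the following {\bf gluing property} \cite[Theorem 6.7.9]{tD}. Let $f:A_0\cup A_1\to B_0\cup B_1$ respect two covers by open sets, or by subcomplexes. If $f$ is $k$-connected on $A_0$ and on $A_1$, and $A_0\cap A_1\to B_0\cap B_1$ is $(k-1)$-connected, then $f$ is $k$-connected.

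\begin{theorem}[\cite{Ha}, {\cite[\S1 and \S3.2]{HL}}]\label{hamm}
If the germ of an analytic set at $0\in\C^d$ is the common zero set of $r$ holomorphic functions, then its link is $(d-r-2)$-connected.
\end{theorem}

In Theorem \ref{hamm}, the germ may have any singularities and need not have codimension $r$.

\subsection{Simplicial complexes}

Our simplicial complexes are finite and non-empty, except for universal covers, and we use the same letter for a complex and its realization. A complex is {\bf flag} if every set of pairwise adjacent vertices is a simplex. Barycentric subdivisions are flag. The {\bf face poset} includes the empty face. If $\Sigma$ has vertices $1,\dots,n$, let
\[
\PP(\Sigma)=\bigcup_{\sigma\in\Sigma}\PP(\C^\sigma)\s\CP^{n-1}
\]
be its Stanley--Reisner variety.

\begin{lemma}\label{nerve}
Let $f:A\to\Sigma$ be a map from a CW complex such that the preimage of every closed simplex is a $(k-1)$-connected subcomplex. Then $f$ is $k$-connected.
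\end{lemma}

\begin{proof}
Induct on the number of simplices. Write $\Sigma=\Sigma'\cup_{\partial\sigma}\sigma$ with $\sigma$ maximal. The map is $k$-connected over $\sigma$ by assumption, and over $\Sigma'$ and $\partial\sigma$ by induction. Now apply the gluing property.
\end{proof}

Finally, we recall a theorem from combinatorics, needed only in \S\ref{irred}. A {\bf structure} is a finite set with finitely many named unary and binary relations. A {\bf partial automorphism} is an isomorphism between two induced substructures. A {\bf clique} is a subset in which any two distinct elements satisfy one of the binary relations, in some order.

\begin{theorem}[Hodkinson--Otto \cite{HO}]\label{eppa}
Every structure $A$ is an induced substructure of a structure $B$ such that every partial automorphism of $A$ extends to an automorphism of $B$, and every clique of $B$ is carried into $A$ by an automorphism of $B$.
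\end{theorem}

\section{Statement of results}\label{results}

Our first theorem determines the homotopy retracts of the zero sets $S(K,V)$ for each virtual dimension.

\begin{theorem}\label{main}
Let $v\ge1$ be an integer.
\begin{itemize}
\item[$(1)$] If $v(K,V)=v$, then $S(K,V)$ is $(v-2)$-connected.
\item[$(2)$] For every $(v-2)$-connected simplicial complex $\Sigma$, there is a quaternionic representation with $K$ connected and $v(K,V)=v$ such that $\Sigma$ is a homotopy retract of both $S(K,V)$ and $L(K,V)$.
\end{itemize}
\end{theorem}

Part (1) constrains the stratification of non-linear quotients as well.

\begin{corollary}\label{local}
Let $X=\mu^{-1}(0)/K$ be the quotient of a hyperk\"ahler manifold $M$ by an integrable action, and let $v=\dim_\HH M-\dim K$. Let $L$ be the link of a stratum of real dimension $4e$ with stabilizer $H$.
\begin{itemize}
\item[$(1)$] If $e\le v-1$, then $L$ is non-empty.
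\item[$(2)$] If $e\le v-2$, then $L$ is connected. If $X$ is connected, it remains so after all such strata are removed.
\item[$(3)$] If $e\le v-3$, then $\pi_1(L)$ is a quotient of the finite group $\pi_0(H)$.
\end{itemize}
\end{corollary}

By Theorem \ref{main}(2) with $v=1$ and $v=2$, the bounds in (2) and (3) cannot be improved. In the remaining results, $v$ is not prescribed.

\begin{theorem}\label{flag}
For every flag complex $\Sigma$ there is a quaternionic representation $V$ of $K\times\U(1)$, where $K=(\Sp(1)\times\U(1)^2)^m$, and a central level $\xi$, with the following properties.
\begin{itemize}
\item[$(1)$] The poset of strata of $V\hq{}K$ is the face poset of $\Sigma$. A face with $e$ vertices gives a stratum of real dimension $4e$.
\item[$(2)$] The space $V\hq{\xi}(K\times\U(1))$ has real dimension $4\dim\Sigma$ and deformation retracts onto $\PP(\Sigma)$.
\end{itemize}
\end{theorem}

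\begin{theorem}\label{types}
Let $\Sigma$ be a simplicial complex and $k\ge1$. There are quaternionic representations $(K,V)$ and $(K',V')$ of connected groups, a central level $\xi$, and $k$-connected maps
\[
L(K,V)\too\Sigma,\qquad V'\hq{\xi}K'\too\Sigma\times\CP^\infty.
\]
\end{theorem}

\begin{theorem}\label{groups}
Let $\Pi$ be a finitely presented group.
\begin{itemize}
\item[$(1)$] $\Pi$ is the fundamental group of a quotient $V\hq{\xi}K$ of real dimension $8$ with $K$ connected.
\item[$(2)$] $\Pi$ is the fundamental group of a quotient $V\hq{\xi}K$ that is irreducible as a complex variety.
\end{itemize}
\end{theorem}

In (2), our group $K$ is disconnected and we do not control the dimension.

\begin{corollary}\label{algorithms}
Consider quaternionic representations of the groups $\Sp(1)^a\times\U(1)^b$, given by their lists of weights, together with integral central levels. It is undecidable whether $V\hq{\xi}K$ is simply connected, and it is NP-hard to compute the dimension of $V\hq{}K$.
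\end{corollary}

\section{A Lefschetz theorem for hyperk\"ahler moment maps}\label{lefschetz}

Let $(K,V)$ be a quaternionic representation with $V=\HH^h$. Let $N=\mu_\C^{-1}(0)$, and let
\[
Y=\{p\in N:0\in\overline{G\cdot p}\}.
\]
This is the closed subvariety of $N$ on which all homogeneous invariants of positive degree vanish. The idea is that $N\setminus Y$ has the homotopy type of $S(K,V)$, and that $Y$ is too small for its removal to change the low homotopy groups of the cone $N$.

\begin{lemma}\label{isotropic}
We have $\dim_\C Y\le h$.
\end{lemma}

\begin{proof}
For a cocharacter $\lambda$ of a fixed maximal torus of $G$, let $V_\lambda^+$ be the sum of the positive weight spaces. Only finitely many subspaces arise in this way, and they are isotropic because $\omega$ is invariant. By the Hilbert--Mumford criterion, $Y$ is the union of the sets $G\cdot(N\cap V_\lambda^+)$. So it is enough to bound the dimension of $G\cdot R$ for a smooth locally closed subvariety $R\s N\cap V^+_\lambda$.

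Let $p\in R$, $u,u'\in T_pR$ and $A,A'\in\g$. Then $\omega(u,u')=0$. Both $u$ and $A'\cdot p$ are tangent to curves in $N$, so they lie in the kernel of $d\mu_\C$ at $p$, which is the $\omega$-orthogonal of $\g\cdot p$. Thus $\omega(A\cdot p,u)=\omega(A\cdot p,A'\cdot p)=0$, and $\g\cdot p+T_pR$ is isotropic. The differential of the action map $G\times R\to V$ therefore has rank at most $h$ everywhere, so its image has dimension at most $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Choose a finite algebraic Whitney stratification of $N$ in which $Y$ is a union of strata. Remove the strata of $Y$ from $N$ one at a time, in order of increasing dimension. At each step we remove a stratum $R$ that is closed in the remaining space $N'$. We claim that $N'\setminus R\to N'$ is $(v-1)$-connected.

The stratum $R$ has an open neighbourhood $U$ in $N'$ that is a bundle over $R$, with fibre the open cone on the link of a normal slice \cite[Part I, Chapter 1]{GM}. The normal slice is cut out by the $\dim K$ components of $\mu_\C$ in an affine space of dimension $2h-\dim_\C R$. This dimension is at least $h$ by Lemma \ref{isotropic}. By Theorem \ref{hamm}, the link is $(v-2)$-connected. Hence $U\setminus R\to R$ is $(v-1)$-connected, and so is $U\setminus R\to U$. The claim follows from the gluing property for $N'=(N'\setminus R)\cup U$.

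Thus $N\setminus Y\to N$ is $(v-1)$-connected. Since $N$ is a cone, $N\setminus Y$ is $(v-2)$-connected. The retraction of Theorem \ref{neeman} preserves $N$ and the values of all invariant polynomials, so it retracts $N\setminus Y$ onto $\mu^{-1}(0)\setminus Y$. Points of $\mu_\R^{-1}(0)$ have closed $G$-orbits, so $\mu^{-1}(0)\cap Y=\{0\}$. Therefore $N\setminus Y$ is homotopy equivalent to $\mu^{-1}(0)\setminus\{0\}\cong S(K,V)\times\R_{>0}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
In the notation of \S\ref{quotients}, $L=S(H,W')/H$ and $v(H,W')=v-e$. So $S(H,W')$ is $(v-e-2)$-connected when $e<v$. This gives (1) and the first assertion of (2).

For the second assertion, remove the strata one dimension at a time, starting with the lowest. At each step the removed set is closed, and each of its points has a neighbourhood $\HH^e\times\operatorname{Cone}(L)$ in which the complement of the set is connected and dense. Removing such a set preserves connectedness.

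In (3), $S(H,W')$ is simply connected. So is its quotient by the identity component of $H$ \cite[Corollary II.6.3]{Br}. The link $L$ is the quotient of that space by $\pi_0(H)$, so $\pi_1(L)$ is a quotient of $\pi_0(H)$ by \cite{A}.
\end{proof}

\section{Hyperk\"ahler quotients with prescribed topology}\label{murphy}

\subsection{The switch}

Let $K_0=\Sp(1)\times\U(1)^2$ act on $\HH^4$ as follows. An element $q\in\Sp(1)$ multiplies each coordinate on the right by $q^{-1}$. The first circle acts by
\[
(p_1,p_2)\longmapsto(p_1\cos\theta_1-p_2\sin\theta_1,\ p_1\sin\theta_1+p_2\cos\theta_1),
\]
and the second rotates $(p_3,p_4)$ by $\theta_2$ in the same way. By \eqref{moment}, the moment maps of the two circles are
\[
\nu_1=2\im(p_1\bar p_2),\qquad \nu_2=2\im(p_3\bar p_4).
\]
Let $Q\s\HH^4$ be the zero set of the moment map of $\Sp(1)$.

\begin{lemma}\label{switch}\
\begin{itemize}
\item[$(1)$] $Q$ consists of the quadruples that are pairwise orthogonal and of equal length.
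\item[$(2)$] The map $(\nu_1,\nu_2):Q\to(\im\HH)^2$ has image $\{\nu_2=\pm\nu_1\}$, and its non-empty fibres are single $K_0$-orbits. Moreover, $|p|^2=2|\nu_1|$ on $Q$.
\item[$(3)$] If $\nu_2=\e\nu_1\ne0$ at $p\in Q$, where $\e=\pm1$, then the stabilizer of $p$ projects isomorphically onto the circle $\{\theta_1+\e\theta_2=0\}\s\U(1)^2$. Its conjugacy class depends only on $\e$.
\end{itemize}
\end{lemma}

\begin{proof}
For $A,A'\in\im\HH$ and $p\in\HH$ we have $\ip{pA\bar p,A'}=-\ip{A'pA,p}$. The nine operators $p\mapsto A'pA$ with $A,A'\in\{i,j,k\}$ form a basis of the traceless symmetric operators on $\HH=\R^4$. Let $P$ be the real matrix with columns $p_1,\dots,p_4$. Then the moment map of $\Sp(1)$ vanishes exactly when $PP^{\mathsf T}$ is orthogonal to all these operators, that is, when it is scalar. Since $P$ is square, this means that $P^{\mathsf T}P$ is scalar, which is (1).

By (1), every non-zero $\Sp(1)$-orbit in $Q$ has a unique point of the form
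\[
p=\rho\,(1,a,b,\e ab),\qquad \rho>0,\quad\e=\pm1,\quad a,b\in\im\HH\text{ orthonormal}.
\]
At this point, $\nu_1=-2\rho^2a$ and, since $bab=a$, $\nu_2=\e\nu_1$. So $(\nu_1,\nu_2)$ determines $\rho$, $a$ and $\e$, and the second circle acts transitively on the choices of $b$. This proves (2).

The rotation by $\theta_1$ multiplies $(1,a)$ on the right by $e^{-a\theta_1}$, and the rotation by $\theta_2$ multiplies $(b,\e ab)$ on the right by $e^{\e a\theta_2}$. So $(q,\theta_1,\theta_2)$ fixes $p$ if and only if $q=e^{-a\theta_1}=e^{\e a\theta_2}$. All unit imaginary quaternions are conjugate, and (3) follows.
\end{proof}

\subsection{Subspace arrangements}\label{arrangements}

Let $(\ell_\alpha,\ell'_\alpha)$, $1\le\alpha\le m$, be pairs of linear forms on $\R^n$ with integer coefficients. A \emph{choice} $c$ selects one form from each pair. Let $W_c\s\R^n$ be the common kernel of the selected forms, and put
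\[
\cA=\bigcup_cW_c\s\R^n,\qquad\cA_3=\bigcup_cW_c\otimes\im\HH\s(\im\HH)^n.
\]
We attach one switch to each pair. Let
\[
K=K_0^m,\qquad V=\HH^n\oplus(\HH^4)^m,
\]
with coordinates $z_1,\dots,z_n\in\HH$ and $p^1,\dots,p^m\in\HH^4$. The $\alpha$th factor $K_\alpha$ of $K$ acts on $p^\alpha$ as above, fixes the other switches, and multiplies $z_u$ on the right by
\begin{equation}\label{coupling}
\exp\big(-i\theta_1(\ell_\alpha+\ell'_\alpha)_u-i\theta_2(\ell_\alpha-\ell'_\alpha)_u\big),
\end{equation}
where the subscript $u$ denotes the $u$th coefficient. The torus $T=\U(1)^n$ acts on the $z_u$ by right multiplication and commutes with $K$. Its moment map is $x=(x_1,\dots,x_n)$, where $x_u=z_ui\bar z_u$.

\begin{proposition}\label{arr}
We have $v(K,V)=n-m$. The map $x$ induces a homeomorphism $\mu^{-1}(0)/(K\times T)\to\cA_3$. The map $x:\mu^{-1}(0)\to\cA_3$ vanishes only at the origin and has a continuous section over $\cA\otimes i$.
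\end{proposition}

\begin{proof}
The virtual dimension is $n+4m-5m$. By \eqref{moment} and \eqref{coupling}, the equation $\mu=0$ says that, for all $\alpha$,
\[
p^\alpha\in Q,\qquad\nu_1(p^\alpha)=\ell_\alpha(x)+\ell'_\alpha(x),\qquad\nu_2(p^\alpha)=\ell_\alpha(x)-\ell'_\alpha(x).
\]
By Lemma \ref{switch}(2), this can be solved for $p^\alpha$ exactly when $\ell_\alpha(x)=0$ or $\ell'_\alpha(x)=0$, and the solution is then unique up to $K_\alpha$. Also, $z\mapsto zi\bar z$ maps $\HH$ onto $\im\HH$ with circle orbits as fibres. So we get a continuous bijection onto $\cA_3$. The identities $|z_u|^2=|x_u|$ and $|p^\alpha|^2=2|\ell_\alpha(x)+\ell'_\alpha(x)|$ show that $x$ is proper on $\mu^{-1}(0)$ and vanishes only at the origin. In particular, the bijection is a homeomorphism.

To define the section, let $x_u=t_ui$ with $t\in\cA$. Take $z_u=\sqrt{t_u}$ if $t_u\ge0$ and $z_u=\sqrt{-t_u}\,j$ if $t_u\le0$. The required value of $(\nu_1,\nu_2)$ at each switch lies on one of the four rays through $(\pm i,\pm i)$. Choose a point of $Q$ above each of these four vectors and rescale it.
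\end{proof}

For a flag complex $\Sigma$ with vertices $1,\dots,n$, define the {\bf pairs of $\Sigma$} to be
\begin{itemize}
\item $(x_u,x_w)$, for each ordered pair of distinct non-adjacent vertices $u,w$;
\item $(x_u,0)$, for each vertex $u$.
\end{itemize}
Here $x_u$ also denotes the $u$th coordinate on $\R^n$. Since $\Sigma$ is flag, these pairs give $\cA=\bigcup_{\sigma\in\Sigma}\R^\sigma$. The pairs $(x_u,0)$ impose no condition, and serve only to separate orbit types.

\subsection{Prescribing the virtual dimension}

The pairs of $\Sigma$ usually give a very negative virtual dimension. We raise it by adding new variables to all the forms in a generic way. The only new subspaces that this creates have dimension $v$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
After subdividing, we may assume that $\Sigma$ is flag. Let $(\ell_\alpha,\ell'_\alpha)$, $1\le\alpha\le m$, be its pairs. Since $m\ge n$, the integer $s=v-n+m$ is positive. Choose integral linear forms $\beta_\alpha,\beta'_\alpha$ on $\R^s$, and let $(K,V)$ be the representation of \S\ref{arrangements} for the pairs
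\[
\big(\ell_\alpha(x)+\beta_\alpha(y),\ \ell'_\alpha(x)+\beta'_\alpha(y)\big),\qquad(x,y)\in\R^n\oplus\R^s.
\]
Then $v(K,V)=n+s-m=v$.

A choice $c$ gives linear maps $L_c:\R^n\to\R^m$ and $B_c:\R^s\to\R^m$, and $W_c$ is the kernel of $(x,y)\mapsto L_cx+B_cy$. We require that the induced map $\R^s\to\coker L_c$ have maximal rank for every $c$. These are finitely many non-empty Zariski-open conditions on the forms $\beta_\alpha,\beta'_\alpha$, so they have an integral solution. If the induced map is injective, then $W_c\s\R^n$. If it is surjective, then $\dim W_c=n+s-m=v$. In both cases $W_c\cap\R^n=\ker L_c$, which is $\R^\sigma$ for a possibly empty face $\sigma$ of $\Sigma$. Every $\R^\sigma$ lies in some $W_c$.

Let $\cP$ be the poset of non-zero intersections of the subspaces $W_c$ and $\R^\sigma$, and let $\Delta$ be its order complex. The elements of $\cP$ contained in $\R^n$ are the $\R^\sigma$ with $\sigma\neq\emptyset$. They span a subcomplex of $\Delta$ that is the barycentric subdivision of $\Sigma$. Every other element has dimension at most $v$. If a chain is not in this subcomplex, then its largest element is not contained in $\R^n$, so the chain has at most $v$ elements. Thus $\Delta$ is obtained from $\Sigma$ by attaching simplices of dimension at most $v-1$. Since $\Sigma$ is $(v-2)$-connected, there is a retraction $r:\Delta\to\Sigma$.

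For $W\in\cP$, let $S_W$ be the unit sphere of $W\otimes\im\HH$, and let $\Delta_W$ be the subcomplex spanned by the elements contained in $W$. There is a map $g:\bigcup_WS_W\to\Delta$ with $g(S_W)\s\Delta_W$ for all $W$. Indeed, by induction on $\dim W$, it is already defined on the subpolyhedron $\bigcup_{W'\subsetneq W}S_{W'}$ of $S_W$, and it extends to $S_W$ because $\Delta_W$ is a cone. The extensions agree on overlaps, since $\cP$ is closed under non-zero intersections.

Now consider
\[
\Sigma\too S(K,V)\too L(K,V)\xrightarrow{\ x/|x|\ }\bigcup_WS_W\xrightarrow{\ g\ }\Delta\xrightarrow{\ r\ }\Sigma.
\]
The first map is the standard embedding $\Sigma\s\R^n$, followed by the section of Proposition \ref{arr} and by normalization. The composite sends each closed simplex into itself, so it is homotopic to the identity.
\end{proof}

\subsection{The quotient attached to a flag complex}\label{attached}

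Let $(K,V)$ be the representation of \S\ref{arrangements} for the pairs of a flag complex $\Sigma$, and let $X=V\hq{}K$. For a face $\sigma$, let $X_\sigma\s X$ be the closed subset where $x_u=0$ for all $u\notin\sigma$. These subsets cover $X$. For a vertex $u$, let $C_u=X_{\{u\}}$. This is a cone over $\Lambda_u=\{|x_u|=1\}\s C_u$.

\begin{lemma}\label{product}\
\begin{itemize}
\item[$(1)$] There is a $T$-equivariant homeomorphism $X\cong\bigcup_{\sigma\in\Sigma}\prod_{u\in\sigma}C_u$, where the union is taken in $\prod_{u=1}^nC_u$.
\item[$(2)$] The map $x_u:\Lambda_u\to S^2$ is a principal bundle for the $u$th circle of $T$.
\item[$(3)$] The strata of $X$ are the sets $\prod_{u\in\sigma}(C_u\setminus\{0\})$, for $\sigma$ in the face poset.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a face $\sigma$. Each pair involves at most one vertex of $\sigma$. Above $X_\sigma$, a pair that involves none has $p^\alpha=0$, and $K_\alpha$ acts trivially. If a pair involves $u\in\sigma$, then its equations, and the action of $K_\alpha$, concern only $p^\alpha$ and $z_u$. So both the equations and the group split as products over $u\in\sigma$, and $X_\sigma=\prod_{u\in\sigma}C_u$. These identifications are compatible with inclusions of faces, which proves (1).

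Suppose that $x_u\ne0$ and that the $\alpha$th pair involves $u$. If $\ell_\alpha=x_u$, let $\e=1$, and if $\ell'_\alpha=x_u$, let $\e=-1$. Then $\nu_2(p^\alpha)=\e\nu_1(p^\alpha)\ne0$, and by \eqref{coupling}, $K_\alpha$ multiplies $z_u$ by $e^{-i(\theta_1+\e\theta_2)}$. By Lemma \ref{switch}(3), the stabilizer of $p^\alpha$ in $K_\alpha$ fixes $z_u$. So an element of $K$ that fixes all switches fixes $z_u$, and the $u$th circle acts freely on $\Lambda_u$. The orbit space is $S^2$ by Proposition \ref{arr}. This proves (2).

The same computation shows that the stabilizer of a point of $\mu^{-1}(0)$ is the product of the stabilizers of its switches. By Lemma \ref{switch}(3), its conjugacy class depends only on $\sigma=\{u:x_u\ne0\}$. It also determines $\sigma$, because it contains the whole factor of the pair $(x_u,0)$ exactly when $u\notin\sigma$. The sets in (3) are connected by (2), so they are the strata.
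\end{proof}

\begin{proof}[Proof of Theorem \ref{flag}]
Part (1) follows from Lemma \ref{product}, since each $C_u$ has real dimension $4$.

For (2), let $\U(1)$ be the diagonal circle of $T$, and let $\xi$ be zero on $\fk$ and $i$ on this circle. The quotient is
\[
X_\xi=\Big\{y\in X:\sum_ux_u(y)=i\Big\}\Big/\U(1).
\]
The circle acts freely, and the stratum of $X_\xi$ given by a simplex $\sigma$ has real dimension $4\dim\sigma$.

Write $x\in\im\HH$ as $x=ri+w$ with $w\perp i$, and for $t\in[0,1]$ let
\[
h_t(x)=\big(r+t\max(-r,0)\big)i+(1-t)w.
\]
This is a deformation retraction of $\im\HH$ onto the ray $\R_{\ge0}i$, and $\ip{x,h_t(x)}\ge0$. We lift it to $C_u$. Choose a smooth structure and a connection on the circle bundle $\Lambda_u\to S^2$. Let $y\in C_u$ and $x=x_u(y)$. If $h_t(x)=0$, let $H_t(y)$ be the vertex. Otherwise, $x\neq0$ and the directions of $x$ and $h_t(x)$ are not antipodal. In that case, let $H_t(y)$ be the point above $h_t(x)$ obtained from $y$ by parallel transport along the shortest arc between these directions, followed by a dilation. The map $H_t$ commutes with the circle. It is clearly continuous in $(t,y)$ where $h_t(x)\ne0$, and it is continuous elsewhere because $x_u(H_t(y))=h_t(x)$ and $x_u$ is proper with $x_u^{-1}(0)=\{0\}$.

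Apply $H_t$ to every factor in Lemma \ref{product}(1). If $\sum_ux_u=i$, then $\sum_uh_t(x_u)$ is a positive multiple of $i$, and a common dilation restores the equation. This defines a deformation retraction of $X_\xi$ onto the locus where all $x_u$ lie in $\R_{\ge0}i$. A choice of a point of $\Lambda_u$ above $i$ identifies $x_u^{-1}(\R_{\ge0}i)\s C_u$ equivariantly with $\C$, in such a way that $x_u=|\zeta|^2i$ for $\zeta\in\C$. So this locus is $\PP(\Sigma)$.
\end{proof}

\subsection{Homotopy types}

\begin{proof}[Proof of Theorem \ref{types}]
We may assume that $\Sigma$ is flag. Let $\Sigma'$ be the complex with vertices $(u,a)$, where $u$ is a vertex of $\Sigma$ and $1\le a\le k$, whose simplices are the sets that project to simplices of $\Sigma$. It is flag. Let $(K,V)$ be the representation attached to it in \S\ref{attached}.

Given spaces $F_u$ indexed by the vertices of $\Sigma$, let $J(F)$ be the union over $\sigma\in\Sigma$ of the joins of the $F_u$ with $u\in\sigma$. The join coordinates define a map $J(F)\to\Sigma$. If all the $F_u$ are $(2k-2)$-connected polyhedra, then so are their joins, and this map is $(2k-1)$-connected by Lemma \ref{nerve}.

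By Lemma \ref{product}, $L(K,V)\cong J(F)$ with $F_u=\Lambda_{(u,1)}*\dots*\Lambda_{(u,k)}$. A join of $k$ connected spaces is $(2k-2)$-connected, so we get the first map.

Next take $K'=K\times\U(1)$ and $V'=V$. By Theorem \ref{flag}, $V'\hq{\xi}K'$ is homotopy equivalent to $\PP(\Sigma')=J(F)/\U(1)$, where now $F_u=S^{2k-1}$. The circle acts freely, and $J(F)\to\Sigma$ is invariant. We obtain a map
\[
\PP(\Sigma')\simeq J(F)\times_{\U(1)}E\U(1)\too\Sigma\times\CP^\infty
\]
of bundles over $\CP^\infty$. It is $(2k-1)$-connected on the fibres, and hence on the total spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}(1) and Corollary \ref{algorithms}]
For any complex $\Sigma$, the formula $[\zeta]\mapsto(|\zeta_u|^2/|\zeta|^2)_u$ defines a map
\begin{equation}\label{toSigma}
\PP(\Sigma)\too\Sigma.
\end{equation}
The preimages of closed simplices are projective spaces, so the map is $2$-connected by Lemma \ref{nerve}. A finite presentation of $\Pi$ gives a connected $2$-dimensional flag complex $\Sigma$ with fundamental group $\Pi$. By Theorem \ref{flag}(2), the corresponding quotient has real dimension $8$ and fundamental group $\Pi$.

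The weights of this representation are computable from the presentation, and triviality of finitely presented groups is undecidable \cite{R}. This gives the first assertion of the corollary. For the second, let $\Sigma$ be the clique complex of a graph. The weights of $V$ can be listed from the graph in polynomial time. By Theorem \ref{flag}(1), the real dimension of $V\hq{}K$ is four times the clique number, whose computation is NP-hard \cite{K}.
\end{proof}

\subsection{Irreducible quotients}\label{irred}

To make the quotient irreducible, we divide by a finite group that permutes its components transitively.

\begin{lemma}\label{transitive}
For every finitely presented group $\Pi$ there is a connected flag complex $\Theta$ and a finite group $\Gamma$ of automorphisms of $\Theta$ such that $\Gamma$ is transitive on maximal simplices and $\pi_1(\Theta/\Gamma)\cong\Pi$.
\end{lemma}

\begin{proof}
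Let $\Sigma$ be a connected $2$-dimensional flag complex with fundamental group $\Pi$. Choose a finite connected full subcomplex $D$ of its universal cover that contains a lift of every simplex. Then $D$ is flag. Let $f:D\to\Sigma$ be the projection. We make the vertex set $A$ of $D$ into a structure, with the following relations:
\begin{itemize}
\item the unary relation $f^{-1}(u)$, for each vertex $u$ of $\Sigma$;
\item the binary relation of adjacency in $D$;
\item the binary relation $\{(a,b)\}$, for each pair of distinct non-adjacent $a,b\in A$.
\end{itemize}
Note that $A$ is a clique.

Let $\phi$ be a partial automorphism of $A$, with domain $A'$. If $A'$ is a simplex of $D$, then $\phi$ carries it to a simplex and $f\circ\phi=f$. Conversely, any bijection between simplices of $D$ that preserves $f$ is a partial automorphism. If $A'$ is not a simplex, we claim that $\phi$ is the identity. The relations of the third kind force $\phi$ to fix every vertex that has a non-neighbour in $A'$, and there is such a vertex $a$. Any other vertex $c\in A'$ is adjacent to $a$. Then $c$ and $\phi(c)$ are neighbours of $a$ with the same image in $\Sigma$, so they are equal.

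Let $B\supseteq A$ be given by Theorem \ref{eppa}. The cliques of $B$ form a flag complex. Let $\Theta$ be its connected component containing the simplex $\Delta_A$ spanned by $A$, and let $\Gamma$ be the group of automorphisms of $\Theta$ induced by automorphisms of $B$. The maximal simplices of $\Theta$ are the $\Gamma$-translates of $\Delta_A$. Two points of $\Delta_A$ lie in the same orbit if and only if they are related by a partial automorphism of $A$. By the previous paragraph,
\[
\Theta/\Gamma=\Delta_A\cup_f\Sigma,
\]
glued along $D\s\Delta_A$. Since $D$ is connected and $f$ is trivial on $\pi_1$, van Kampen's theorem gives $\pi_1(\Theta/\Gamma)\cong\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}(2)]
Take $\Theta$ and $\Gamma$ from Lemma \ref{transitive} and apply \S\ref{attached} to $\Theta$. The group $\Gamma$ permutes the vertices and the pairs, so it acts on $V$ by permuting coordinates, and it normalizes $K\times\U(1)$. The quotient of $V$ by $(K\times\U(1))\rtimes\Gamma$ at level $\xi$ is $X_\xi/\Gamma$.

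The stratum of $X_\xi$ given by a simplex $\sigma$ is a torus bundle over
\[
\Big\{x\in(\im\HH\setminus\{0\})^\sigma:\sum_ux_u=i\Big\}.
\]
This base is connected, and it is dense in the affine space where the $x_u$ may vanish. So the stratum is a connected smooth variety, and its closure contains the strata of all non-empty faces of $\sigma$. If $\sigma$ is maximal, this irreducible closure maps onto $X_\xi/\Gamma$, which is therefore irreducible.

We next make the retraction onto $\PP(\Theta)$ equivariant. An element of $\Gamma$ that fixes a vertex $u$ acts trivially on $C_u$. Indeed, by Lemma \ref{switch}(2), each point of $C_u$ has a representative in which switches with the same value of $(\nu_1,\nu_2)$ are equal, and this representative is fixed. We may therefore choose the connection and the point above $i$ for one vertex in each $\Gamma$-orbit, and transport them to the other vertices. With these choices, the retraction in the proof of Theorem \ref{flag} descends to a deformation retraction of $X_\xi/\Gamma$ onto $\PP(\Theta)/\Gamma$.

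The map $\PP(\Theta)\to\Theta$ of \eqref{toSigma} is equivariant and induces an isomorphism on $\pi_1$. It has the equivariant section $t\mapsto[\sqrt{t_u}]_u$. So the same extension $\tilde\Gamma$ of $\Gamma$ acts on both universal covers, and there are equivariant maps between these covers in both directions. In particular, the same elements of $\tilde\Gamma$ have fixed points on each. By Armstrong's theorem \cite{A}, the fundamental group of either orbit space is the quotient of $\tilde\Gamma$ by the subgroup generated by those elements. Hence $\pi_1(X_\xi/\Gamma)\cong\pi_1(\Theta/\Gamma)\cong\Pi$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Stiefel manifolds}

Let $\Sp(1)$ act on $\HH^h$ by right multiplication, with $h\ge4$, so that $v=h-3$. As in Lemma \ref{switch}, the moment map vanishes exactly when the real $4\times h$ matrix of coordinates has orthogonal rows of equal length. So $S(K,V)$ is the manifold of orthonormal $4$-frames in $\R^h$. Its first non-trivial homotopy set is $\pi_{h-4}=\pi_{v-1}$. Thus the bound in Theorem \ref{main}(1) is attained for every $v$, even by actions that are free away from the origin.

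\subsection{Two switches}

Let $\Sp(1)^2$ act on $\HH^4\oplus\HH^4$, so that $v=2$. The quotient is the product of two copies of $Q/\Sp(1)$, each of which is a pair of cones over $\mathbb{RP}^3$. Its stratification poset is the face poset of a $4$-cycle. We label each stratum by its real dimension:
\[
\begin{tikzpicture}[xscale=1.1,yscale=0.9]
\node (o) at (1.5,0) {$0$};
\foreach \k in {0,1,2,3}{
  \node (a\k) at (\k,1) {$4$};
  \node (b\k) at (\k,2.2) {$8$};
  \draw (o) -- (a\k);
}
\draw (b0) -- (a0); \draw (b0) -- (a1);
\draw (b1) -- (a0); \draw (b1) -- (a2);
\draw (b2) -- (a1); \draw (b2) -- (a3);
\draw (b3) -- (a2); \draw (b3) -- (a3);
\end{tikzpicture}
\]
The link is the join of two copies of $\mathbb{RP}^3\sqcup\mathbb{RP}^3$. It is connected, as Corollary \ref{local}(2) requires, but it retracts onto a circle.

\subsection{Graphs and surfaces}

A graph without triangles is a flag complex. If it has at least one edge, Theorem \ref{flag}(2) turns it into a quotient of real dimension $4$ that retracts onto a configuration of $2$-spheres, one for each edge. For a connected graph, the fundamental group is free of the same rank as that of the graph. In real dimension $8$, a flag triangulation of a closed surface gives a quotient of flat space by a connected group whose fundamental group is that of the surface.

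\end{document}
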